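\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title[Random polynomials and extremal functions]{\bf Random polynomials and extremal functions: a proof by domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom and Levenberg proved that if $H_n$ is a random combination of weighted orthonormal polynomials in $\CC^m$, then almost surely $\frac1n\log|H_n|$ recovers the weighted extremal function $V_{K,Q}^*$, both as a regularized upper limit and in $L^1_{loc}(\CC^m)$. We read off both statements from one two-sided bound on $|H_n|$, which comes from a moment of order $-1/2$ and Tonelli's theorem. No Bergman kernel asymptotics, logarithmic moment estimates or compactness theorems are needed. By a separate short argument we show that the coefficients need not have a density.
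\end{abstract}

\maketitle

\section{\bf Introduction.}

A compact set $K\subset\CC^m$, a weight $Q$ and a Bernstein-Markov measure determine an inner product on the polynomials of degree at most $n$. Combining the elements of an orthonormal basis with independent, identically distributed (i.i.d.) coefficients gives a random polynomial $H_n$. Suppose the coefficients have a bounded density and a quadratically decaying tail. Bloom and Levenberg \cite[Theorems 4.1 and 4.2]{BL} showed that then, almost surely (a.s.), $\frac1n\log|H_n|$ has the extremal function $V_{K,Q}^*$ as its regularized upper limit and as its limit in $L^1_{loc}$. They assume no regularity of $K$. We give a short proof of this result (Theorem \ref{main}) by showing that a.s.
\begin{equation}\label{dom}
\frac{\Phi_n(z)}{\lambda_n^2\,G(z)^2}\leq |H_n(z)|\leq \lambda_nM_nA\,\Phi_n(z)\quad\hbox{for all $n$ and $z$.}
\end{equation}
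Here $\Phi_n$ is the supremum over polynomials that defines $V_{K,Q}$, and $\lambda_n,M_n$ are constants of subexponential growth. The random number $A$ is finite, the random function $G$ is locally integrable, and {\it neither depends on $n$}. The theorem follows on taking logarithms.

We know of two earlier methods, and both start from the asymptotics of the Bergman kernel. The first is that of \cite{BL}, developed in \cite{BD,BBL,BDL}. It applies the Borel-Cantelli lemma on a countable dense set, and then uses Hartogs' lemma, compactness of plurisubharmonic (psh) functions, and continuity of $V_{K,Q}$ off a small set. The second and shorter one descends from \cite{SZ}; see \cite{Ba} and especially \cite[Section 4]{BCM} and \cite{BCHM}, which are the closest to this note. It bounds a moment of order greater than one of $\log|\langle a,u\rangle|$, for the coefficient vector $a$ and all unit vectors $u$, by integrating a small-ball estimate and a tail estimate beyond a suitably chosen level. H\"older's inequality and summation over $n$ then give $L^1$ convergence.

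We sum over $n$ first and take the logarithm last. Any polynomial loss is then harmless, so the logarithmic moment estimate can be replaced by the local integrability of $|x|^{-1/2}$, and the pointwise and $L^1_{loc}$ statements come out together. The simplification lies in this arrangement, and the ingredients have precedents. Isolating the largest coordinate is taken from \cite[Lemma 2.2]{BL}, inequality (\ref{compare}) is a form of \cite[Lemma 3.3]{BS}, summing expectations is as in \cite{SZ,BCM}, and negative fractional moments are familiar from \cite{AM}.

Sections \ref{prob}--\ref{asym} contain the whole proof, and nothing after them is needed for it. Section \ref{ext} carries it over to mappings, line bundles and unbounded sets. In section \ref{atoms} we remove the density hypothesis, and section \ref{expect} treats expected zero currents.

\section{\bf Probabilistic preliminaries.}\label{prob}

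We consider a complex or real random variable $a$ such that
\begin{equation}\label{h1}
a \hbox{ has a density bounded by } T \hbox{ on } \CC \hbox{ or on } \RR;
\end{equation}
\begin{equation}\label{h2}
E|a|<\infty.
\end{equation}
The hypotheses in \cite{BL} are (\ref{h1}) and $\Pr(|a|\geq R)\leq T/R^2$ for large $R$. The latter implies (\ref{h2}).

\begin{lemma}\label{half}
Let $a_1,\dots,a_N$ be independent and satisfy (\ref{h1}). For $w\in\CC^N\setminus\{0\}$,
$$E\Bigl[\Bigl(\frac{\max_j|w_j|}{|\sum_j a_jw_j|}\Bigr)^{1/2}\Bigr]\leq 1+5T.$$
\end{lemma}

\begin{proof}
Say $|w_1|=\max_j|w_j|$. The integrand is $|a_1-c|^{-1/2}$, where $c$ depends only on $a_2,\dots,a_N$. For fixed $c$,
$$E|a_1-c|^{-1/2}\leq 1+T\int_{|x|<1}|x|^{-1/2}dx,$$
using $|a_1-c|\geq|a_1-{\rm Re}\,c|$ in the real case. The integral is $4\pi/3$ in $\CC$ and $4$ in $\RR$.
\end{proof}

\section{\bf Pluripotential preliminaries.}\label{pluri}

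Let $K\subset\CC^m$ be compact and nonpluripolar, and let $Q:K\to\RR$ be continuous. Write $\mathcal P_n$ for the polynomials of degree at most $n$, and $m_n=\dim\mathcal P_n\leq(n+1)^m$. Call $p\in\mathcal P_n$ {\it admissible} if $\|pe^{-nQ}\|_K\leq1$, and set
$$\Phi_n(z):=\sup\{|p(z)|:p\in\mathcal P_n\hbox{ admissible}\},\qquad v_n:=\frac1n\log\Phi_n.$$
The weighted extremal function is
$$V=V_{K,Q}:=\sup_{n\geq1}v_n.$$
This is the definition by polynomials in \cite{BL}. (Requiring $\deg p=n$ changes nothing, as one sees from convex combinations with an admissible multiple of $z_1^n$.) We do not need the equivalent description of $V$ as a psh envelope. For any function $u$ we write $u^*(z):=\lim_{r\to0}\sup_{B(z,r)}u$.

Being suprema of continuous functions, $\Phi_n$ and $e^V$ are Borel. Nonpluripolarity enters only through the classical fact that $V$ is locally bounded; Remark \ref{siciak} recalls the proof.

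\begin{lemma}\label{det}
{\rm(a)} $v_n\to V$ pointwise and in $L^1_{loc}(\CC^m)$.

{\rm(b)} $V^*=V$ a.e. If $u\leq V$ everywhere and $u=V$ a.e., then $u^*=V^*$ everywhere.
\end{lemma}

\begin{proof}
(a) Constant polynomials show that $\min_KQ\leq v_n\leq V$, and products show that $\Phi_{n+k}\geq\Phi_n\Phi_k$. By Fekete's lemma on superadditive sequences, $v_n\to\sup_nv_n=V$ pointwise. Dominated convergence gives the rest.

(b) The mean $V_r(z)$ of $V$ over $B(z,r)$ is continuous in $z$. The sub-mean inequality for the functions $\frac1n\log|p|$, with $p$ admissible, gives $V\leq V_r$ and hence $V^*\leq V_r$. So $V^*=V$ at the Lebesgue points of $V$. Moreover $V^*(z)\leq V_r(z)\leq\sup_{B(z,r)}u$, and letting $r\to0$ gives $V^*\leq u^*\leq V^*$.
\end{proof}

\begin{remark}\label{siciak}
Local boundedness is due to Siciak (see \cite[Section 5.2]{K}), and can be seen as follows. Let $\psi=\frac1n\log|p|$ with $p\neq0$ admissible, and let $c(\psi)$ be its mean over the unit torus. Jensen's formula and the bound $|t-\zeta|\leq(1+|t|)\max(1,|\zeta|)$, used in one variable at a time, give
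$$\psi(z)-c(\psi)\leq\sum_i\log(1+|z_i|).$$
If $V$ were not locally bounded, we could therefore choose $\psi_k$ with $c(\psi_k)\geq2^k$. Then $\sum_k2^{-k}(\psi_k-c(\psi_k))$ would be psh, with mean zero over the torus, and equal to $-\infty$ on $K$. Thus $K$ would be pluripolar.
\end{remark}

\section{\bf Asymptotics of random polynomials.}\label{asym}

Let $\tau$ be a probability measure on $K$ with the weighted Bernstein-Markov property: there are constants $M_n\geq1$ with $M_n^{1/n}\to1$ and
\begin{equation}\label{bm}
\|pe^{-nQ}\|_K\leq M_n\|pe^{-nQ}\|_{L^2(\tau)},\qquad p\in\mathcal P_n.
\end{equation}
Let $p_{n1},\dots,p_{nm_n}$ be any orthonormal basis of $\mathcal P_n$ in $L^2(e^{-2nQ}\tau)$, and put
$$H_n:=\sum_{j=1}^{m_n}a_{nj}p_{nj},\qquad u_n:=\frac1n\log|H_n|.$$

\begin{theorem}[Bloom-Levenberg]\label{main}
Let the $a_{nj}$ be i.i.d. and satisfy (\ref{h1}) and (\ref{h2}). Then almost surely:
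\begin{enumerate}
\item[(i)] $(\limsup_{n\to\infty}u_n)^*=V_{K,Q}^*$ at every point of $\CC^m$;
\item[(ii)] $u_n\to V_{K,Q}^*$ in $L^1_{loc}(\CC^m)$, and hence $dd^cu_n\to dd^cV_{K,Q}^*$ as positive currents.
\end{enumerate}
\end{theorem}

\begin{proof}
An admissible polynomial has norm at most $1$ in $L^2(e^{-2nQ}\tau)$, so its coefficients in the basis have modulus at most $1$. By (\ref{bm}), each $p_{nj}/M_n$ is admissible. Thus
\begin{equation}\label{compare}
\Phi_n/m_n\leq\max_j|p_{nj}|\leq M_n\Phi_n\quad\hbox{on }\CC^m.
\end{equation}
Let $\lambda_n:=n^2m_n$ and define, with values in $[0,\infty]$,
$$A:=\sum_{n\geq1}\frac1{\lambda_n}\sum_{j=1}^{m_n}|a_{nj}|,\qquad
G(z):=\sum_{n\geq1}\frac1{\lambda_n}\Bigl(\frac{\Phi_n(z)}{|H_n(z)|}\Bigr)^{1/2}.$$
We have $EA<\infty$ by (\ref{h2}). By (\ref{compare}) and Lemma \ref{half}, $EG(z)\leq(1+5T)\sum n^{-2}$ for every $z$. Tonelli's theorem on the balls $B(0,k)$, $k=1,2,\dots$, shows that a.s. $A<\infty$ and $G\in L^1_{loc}(\CC^m)$. Fix such an outcome.

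Each term of the two series is at most the sum. Together with $|H_n|\leq M_n\Phi_n\sum_j|a_{nj}|$, this is (\ref{dom}). Taking logarithms and using $\log t\leq t$, we get for all $n$ and $z$
\begin{equation}\label{key}
-\frac{2\log\lambda_n+2G(z)}{n}\leq u_n(z)-v_n(z)\leq\frac{\log(\lambda_nM_n)+A}{n}.
\end{equation}
The right side is independent of $z$ and tends to $0$. The left side tends to $0$ a.e. and in $L^1_{loc}$. By Lemma \ref{det}(a),
\begin{equation}\label{concl}
\limsup_{n\to\infty}u_n\leq V\hbox{ everywhere},\qquad u_n\to V\hbox{ a.e. and in }L^1_{loc}.
\end{equation}
Lemma \ref{det}(b) with $u=\limsup u_n$ now gives (i) and (ii).
\end{proof}

\begin{remark}
Independence between different degrees was not used. So the proof also covers $a_{nj}=a_j$ for a single i.i.d. sequence $\{a_j\}$.
\end{remark}

\section{\bf Extensions.}\label{ext}

The variants of Theorem \ref{main} in \cite[Sections 5 and 6]{BL} need only the following changes.

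\smallskip
{\it Mappings.} Let $F_n=(H_n^{(1)},\dots,H_n^{(k)})$, with each component as in Theorem \ref{main}. Then $\frac1n\log\|F_n\|$ differs from $\max_i\frac1n\log|H_n^{(i)}|$ by at most $\frac{\log k}{2n}$. It therefore satisfies (\ref{concl}) a.s., and so (i) and (ii).

\smallskip
{\it Line bundles.} Let $\mathcal L$ be a positive Hermitian line bundle over a compact connected K\"ahler manifold $X$ of dimension $m$, and let $K\subset X$ be compact and nonpluripolar. Replace $\mathcal P_n$ by $H^0(X,\mathcal L^n)$, which has dimension $O(n^m)$, and replace moduli by pointwise norms. Then $V$ is the global extremal function, which is bounded (see \cite{GZ} and \cite[Section 5]{BL}). Choose $n_0$ such that $\mathcal L^n$ has no base points for $n\geq n_0$. The functions $v_n$ are bounded below for $n_0\leq n<2n_0$, and hence uniformly for $n\geq n_0$ by superadditivity. This gives Lemma \ref{det}(a). Part (b) is local, and its proof applies after adding a smooth local weight of the metric. The proof of Theorem \ref{main}, summing over $n\geq n_0$, now gives (i) on $X$ and convergence in $L^1(X)$.

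\smallskip
{\it Unbounded sets.} Let $Y\subset\CC^m$ be closed, and let $Q$ be continuous on $Y$ with $Q(z)-(1+b)\log|z|\to\infty$ as $|z|\to\infty$, for some $b>0$. Let $\tau$ be locally finite on $Y$, with $\int_{|z|\geq1}|z|^{-\gamma}d\tau<\infty$ for some $\gamma>0$. Assume that for large $r$ the set $Y_r=Y\cap\{|z|\leq r\}$ is nonpluripolar and $(Y_r,Q,\tau)$ satisfies (\ref{bm}).

The functions $V_{Y_r,Q}$ decrease with $r$, so the classical growth bound $V_{Y_r,Q}\leq\log^+|z|+O(1)$ (see \cite[Section 5.2]{K}) is uniform for large $r$. We can therefore fix $K=Y_r$ with $V_{K,Q}\leq Q$ on $Y$. Then $K$ and $Y$ have the same admissible polynomials, so $V_{K,Q}=V_{Y,Q}$, and these polynomials satisfy
$$|p|e^{-nQ}\leq\min(1,C|z|^{-b})^n\quad\hbox{on }Y.$$
For $n\geq\gamma/(2b)$ their norms in $L^2(Y,e^{-2nQ}\tau)$ are thus uniformly bounded. Hence (\ref{compare}) holds for orthonormal bases of $\mathcal P_n$ in this space, up to a constant factor on the left. The rest of the proof is unchanged.

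\section{\bf The case without a density.}\label{atoms}

We return to the setting of section \ref{asym} and allow the coefficients to have atoms. For such coefficients, convergence in probability is proved in \cite{BDL} for locally regular $K$ and Gram-Schmidt bases. Almost sure convergence is proved in \cite{D} in the unweighted one-variable case. It is proved in \cite{BB} for centered coefficients with a moment of order $2+2/m$, when the equilibrium measure is carried by the interior of its support. We have not found the following general statement in the literature.

\begin{theorem}\label{general}
Let the $a_{nj}$ be i.i.d. copies of a random variable $a$ which is not a.s. constant. If $E(\log^+|a|)^{m+1}<\infty$, then (i) and (ii) of Theorem \ref{main} hold a.s. Otherwise, a.s. $\{u_n\}$ does not converge in $L^1_{loc}(\CC^m)$.
\end{theorem}

Since the support of the law of $a$ contains two points, there are $\delta>0$ and $\rho<1$ with $\Pr(|a-c|\leq\delta)\leq\rho$ for all $c\in\CC$. We test $H_n$ at several points at once, as was done for critical points in \cite{AMP}. The largest coordinate in Lemma \ref{half} becomes a largest minor, as in the construction of Fekete points, and the conditioning is that of Odlyzko \cite{O}.

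\begin{lemma}\label{minor}
Let $W$ be an $r\times N$ matrix with a right inverse $F$ whose entries have modulus at most $\eta$. If ${\bf a}\in\CC^N$ consists of independent copies of $a$, then
$$\Pr\bigl(\|W{\bf a}\|_\infty\leq\delta/(rN\eta)\bigr)\leq\rho^r.$$
\end{lemma}

\begin{proof}
The matrix $W$ has rank $r$. Choose a set $J$ of $r$ columns maximizing $|\det W_J|$. By Cramer's rule the entries of $W_J^{-1}W$ have modulus at most $1$. So those of $W_J^{-1}=(W_J^{-1}W)F$ have modulus at most $N\eta$, and the event in question implies $\|W_J^{-1}W{\bf a}\|_\infty\leq\delta$. But $W_J^{-1}W{\bf a}$ is $(a_j)_{j\in J}$ plus a function of the other coordinates. Given these, each $a_j$ with $j\in J$ must lie in a prescribed closed disk of radius $\delta$.
\end{proof}

\begin{lemma}\label{ball}
If $B$ is an open ball and $c<\sup_BV$, then $\Pr(\sup_Bu_n\leq c)\leq\rho^{\lfloor\sqrt n\rfloor}$ for all large $n$.
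\end{lemma}

\begin{proof}
By the definition of $V$, there are $c'>c$, an admissible $p\in\mathcal P_k$, and a closed ball in $B$, with center $y$ and radius $s>0$, on which $|p|\geq e^{kc'}$. Let $r=\lfloor\sqrt n\rfloor$ and $d=\lfloor(n-r)/k\rfloor$, and let $\omega$ be a primitive $r$-th root of unity. For $1\leq i\leq r$ put $x_i=y+(s\omega^i,0,\dots,0)$ and
$$f_i(z):=\Bigl(\frac{p(z)}{p(x_i)}\Bigr)^d\cdot\frac1r\sum_{t=0}^{r-1}\Bigl(\frac{z_1-y_1}{s\omega^i}\Bigr)^t.$$
Then $f_i\in\mathcal P_n$, $f_i(x_i)=1$, and $f_i(x_l)=0$ for $l\neq i$. Since $n-dk<r+k$,
$$\eta:=\max_i\|f_ie^{-nQ}\|_K\leq e^{-nc'+O(\sqrt n)}.$$
The coefficients of the $f_i$ in the basis $\{p_{nj}\}$ have modulus at most $\eta$, and they form a right inverse of $W=(p_{nj}(x_i))_{i,j}$. For large $n$ we have $e^{nc}\leq\delta/(rm_n\eta)$. Apply Lemma \ref{minor} to $W{\bf a}=(H_n(x_i))_i$.
\end{proof}

In this section only, we use the following standard facts \cite[Theorems 3.2.12 and 3.2.13]{Ho}. Let a sequence of subharmonic functions on $\CC^m$ be locally uniformly bounded above and not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{loc}$ to a subharmonic function $u$. Along it, the suprema over any compact set $S$ have upper limit at most $\sup_Su$.

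\begin{proof}[Proof of Theorem \ref{general}]
For each $\epsilon>0$, the moment is finite if and only if $\sum_nm_n\Pr(|a|>e^{\epsilon n})<\infty$.

Suppose it is finite. By the Borel-Cantelli lemma and (\ref{compare}), a.s. $u_n\leq V+o(1)$ uniformly on $\CC^m$. By Borel-Cantelli and Lemma \ref{ball}, a.s. $\liminf_n\sup_Bu_n\geq\sup_BV$ for all balls $B$ with rational center and radius. Fix such an outcome. Every subsequence of $\{u_n\}$ has a further subsequence converging in $L^1_{loc}$ to a subharmonic $u$, with $u\leq V$ a.e. and $\sup_BV\leq\sup_{\overline B}u$ for these balls. Shrinking $B$ to a point gives $V\leq u$, since $u$ is upper semicontinuous. Hence $u_n\to V$ in $L^1_{loc}$. A subsequence converges a.e., so $\limsup u_n\leq V$ with equality a.e. Lemma \ref{det}(b) gives (i) and (ii).

Suppose it is infinite. By the second Borel-Cantelli lemma, $\frac1n\log\max_j|a_{nj}|$ is a.s. unbounded above. So is $\sup_Ku_n$, because $\|H_ne^{-nQ}\|_K\geq\max_j|a_{nj}|$. By the sub-mean inequality, $\{u_n\}$ is then unbounded in $L^1$ of a bounded neighborhood of $K$.
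\end{proof}

\section{\bf Expected zero currents.}\label{expect}

Under (\ref{h1}) and (\ref{h2}), taking expectations in (\ref{key}) gives $E\int_B|u_n-V^*|\to0$ for every ball $B$, and hence $E(dd^cu_n)\to dd^cV^*$. In \cite[Theorem 7.2]{BL} this limit is stated for continuous $V$ and without a bound on the density. That case is contained in the following, where we set $dd^cu_n=0$ if $H_n\equiv0$.

\begin{corollary}
If $a$ is not a.s. constant and $E(\log^+|a|)^{m+1}<\infty$, then $E(dd^cu_n)\to dd^cV_{K,Q}^*$ as currents.
\end{corollary}

\begin{proof}
The zero current of a nonzero polynomial has Fubini-Study mass equal to its degree. So for each test form $\alpha$, the random variables $(dd^cu_n,\alpha)$ are bounded by a constant depending only on $\alpha$. Apply Theorem \ref{general} and bounded convergence.
\end{proof}

\end{document}
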